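# Exponential mixing for two-dimensional second grade fluids with arbitrary viscosity and degenerate noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the second grade fluid equations on the two-dimensional torus, driven by a white noise acting on finitely many Fourier modes; four modes are enough. For all values of the viscosity, the material modulus and the noise amplitudes, we prove that there is a unique invariant measure and that the law of every $H^3$ solution converges to it exponentially fast. Viscosity does not regularize this model, and the high frequencies of a perturbation may grow. We show that they decay on average, by studying the linearized and adjoint equations of the fluid coupled to a material line element.

## 1. Introduction

We study the long time behaviour of a randomly forced incompressible fluid of second grade on $\mathbb T^2=\mathbb R^2/2\pi\mathbb Z^2$. Its velocity $u$ satisfies
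$$
\begin{cases}
d(u-\alpha\Delta u)=\big(\nu\Delta u-\operatorname{curl}(u-\alpha\Delta u)\times u-\nabla\pi\big)\,dt+\sum_{k\in\mathcal Z}b_k\nabla^\perp\Delta^{-1}e_k\,dW^k_t,\\
\operatorname{div}u=0,\qquad \int u\,dx=0 .
\end{cases}\tag{1.1}
$$
Here $\nu,\alpha>0$, the $e_k$ are Fourier modes, and the $W^k$ are finitely many independent Brownian motions.

Well-posedness for this model goes back to Cioranescu and Ouazar [8] and, with noise, to Razafimandimby and Sango [19]. The work closest to ours is that of Wang, Zhai and Zhang [20], who proved exponential mixing in a bounded domain under a largeness condition on the viscosity. The obstacle at small viscosity is structural. All high frequencies are damped at essentially the same rate $\gamma=\nu/\alpha$, while the flow can amplify them at the rate $\|\nabla u\|_\infty$. A similar restriction appears for the damped Euler equations, where Bessaih and Ferrario [6] constructed invariant measures and Bai, Feng and Zhao [2] recently obtained exponential mixing for large damping and bounded noise.

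For Newtonian fluids ($\alpha=0$), Hairer and Mattingly [14, 15] proved exponential mixing at every viscosity under a geometric condition on $\mathcal Z$. Their argument uses a dissipation that grows with the frequency, as does the treatment of fractional dissipation in [9]. For the damped Euler–Voigt model [13] this role is played by the smoothing character of the nonlinear term. Neither mechanism is available for (1.1).

Our goal is to prove exponential mixing for (1.1) **for all $\nu,\alpha>0$, under the Hairer–Mattingly condition alone** (Theorem 8.1). We know of no earlier proof of uniqueness of the invariant measure for (1.1) at small viscosity, even with all modes forced.

Chemetov and Cipriano [7] study the optimal control of these fluids. They solve the linearized and adjoint equations in $H^2$, one derivative below the state. There the nonlinearity costs only a factor $\exp(C\int\|u\|_{H^3}dt)$, which an exponential martingale makes integrable. We use similar estimates for another control problem, namely the stabilization of the linearized equation by shifts of the noise. There are three steps.

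First, we attach to the fluid a particle and the angle $\theta_t$ of a line element at that particle. The adjoint equation shows that any finite number of directions of a perturbation of this system can be approximately cancelled.

Second, let $\phi_T$ be the Lagrangian flow and $\omega_\theta=(\cos\theta,\sin\theta)$. The mean square of the remaining high frequencies is multiplied, up to a constant, by at most
$$e^{-2\gamma T}\sup_{x,\theta}\mathbb E|D\phi_T(x)\omega_\theta|^{-2}.$$
If the supremum grows at the exponential rate $\Lambda$, controlled perturbations grow at a rate at most $\Lambda/2-\gamma$.

Third, incompressibility gives $|D\phi_T\omega_\theta|^{-2}=\partial\theta_T/\partial\theta$. The supremum is thus a derivative of the Markov semigroup, and the control just constructed estimates it. This yields $\Lambda\le(\Lambda/2-\gamma)^+$, so $\Lambda=0$ however small $\gamma$ is.

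The third step is the main new point. Several other ingredients have known antecedents. The special role of the exponent $-2$ appears for independent random flows in [21, 3]. Averaged estimates in negative Sobolev spaces were developed for passive scalars in [5, 11] and for weakly active ones in [1]. Lagrangian processes over the Navier–Stokes equations are studied in [4, 10]. Our non-degeneracy argument adapts [18], and the use of a dense range together with compactness follows [17].

Section 2 formulates the problem, and Section 3 contains lemmas on transport operators. Sections 4, 5 and 6 treat the state, linearized and adjoint equations. In Section 7 we stabilize the linearized equation, and in Section 8 we prove the main result.

## 2. Functional spaces and formulation of the problem

Let $H^a$ be the Sobolev space of real functions with zero mean, with norm $\|f\|_a=\|(-\Delta)^{a/2}f\|_{L^2}$, and put $\|\cdot\|=\|\cdot\|_0$. The projection on the frequencies $|k|\le n$ is $\Pi_n$. For a random variable $Y$ we write $\mathbb E_pY=(\mathbb E|Y|^p)^{1/p}$.

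Set $e_k=\sin(k\cdot x)$ if $k\in\mathbb Z^2\setminus\{0\}$ is lexicographically positive, and $e_k=\cos(k\cdot x)$ otherwise. We always assume:

**(H)** The finite set $\mathcal Z=-\mathcal Z\subset\mathbb Z^2\setminus\{0\}$ generates the group $\mathbb Z^2$ and contains two vectors of different lengths, and $b_k\ne0$ for $k\in\mathcal Z$.

An example is $\mathcal Z=\{\pm(1,0),\pm(1,1)\}$. By [14, Section 4], (H) implies that every nonzero lattice point is reached from $\mathcal Z$ by finitely many moves
$$k\mapsto k+j,\qquad j\in\mathcal Z,\quad j^\perp\cdot k\ne0,\quad |j|\neq|k|.\tag{2.1}$$

Define
$$R=(1-\alpha\Delta)^{-1},\qquad K=\nabla^\perp\Delta^{-1}R,\qquad QW=\sum_{k\in\mathcal Z}b_kW^ke_k .$$
For $q=\operatorname{curl}(u-\alpha\Delta u)$, system (1.1) becomes
$$dq+\big(u\cdot\nabla q+\gamma(q-Rq)\big)dt=Q\,dW,\qquad u=Kq.\tag{2.2}$$
The norms $\|q\|_a$ and $\|u\|_{H^{a+3}}$ are equivalent, and $\gamma(1-R)\ge\gamma_0:=\nu/(1+\alpha)$. Our problem is to determine the behaviour of $P_t\varphi(q_0)=\mathbb E\varphi(q_t)$ as $t\to\infty$, for $q_0\in H^0$.

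Constants $C,c>0$ depend only on $\alpha,\nu,Q$ and the Sobolev indices involved. Any further dependence is shown by a subscript.

## 3. Preliminaries

The operator $K$ gains three derivatives, and multiplication by an $H^2$ function is bounded on the Sobolev spaces of order between $0$ and $1$. Hence
$$\|Kf\|_\infty\le C\|f\|_{-1},\quad\|\nabla Kf\|_\infty\le C\|f\|_{a-1},\quad\|\nabla^2Kf\|_\infty\le C\|f\|_a\qquad(a>0),\tag{3.1}$$
$$\|Kf\cdot\nabla q\|_{a-1}=\|\operatorname{div}(qKf)\|_{a-1}\le C\|q\|_a\|f\|_{-1}\qquad(0\le a\le1).\tag{3.2}$$

For an area preserving $C^1$ diffeomorphism $\phi$, put $S_\phi f=f\circ\phi^{-1}$. This operator is unitary on $H^0$, and $\|D\phi^{-1}\|_\infty=\|D\phi\|_\infty$, where matrices carry the operator norm. The chain rule, interpolation and duality give
$$\|S_\phi f\|_a\le\|D\phi\|_\infty^{|a|}\|f\|_a,\qquad|a|\le1.\tag{3.3}$$
By density of smooth functions, $(\phi,f)\mapsto S_\phi f$ is continuous from $C^1\times H^a$ to $H^a$.

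For a divergence free $u\in C([0,T];C^1)$, let $\phi_{\tau,t}$ be its flow and $S_{\tau,t}$ the corresponding operator. Then
$$\|D\phi_{\tau,t}\|_\infty\le L_{\tau,t}:=\exp\int_\tau^t\|\nabla u\|_\infty .$$
Transport equations are understood through Duhamel's formula.

**Lemma 3.1.** *Let $0<a<1$. Let $u\in C([0,T];C^2)$ and $b\in C^\infty(\mathbb T^2)$ be divergence free fields. Suppose that*
$$\partial_tp+u\cdot\nabla p=g,\qquad\partial_tv+u\cdot\nabla v=g',$$
*with $p,g\in C([0,T];H^{1-a})$ and $v,g'\in C([0,T];H^a)$. Then $t\mapsto\langle p,b\cdot\nabla v\rangle$ is Lipschitz.*

**Proof.** If all the functions are smooth in space, then
$$\frac d{dt}\langle p,b\cdot\nabla v\rangle=\langle g,b\cdot\nabla v\rangle+\langle p,b\cdot\nabla g'\rangle+\langle p,(u\cdot\nabla b-b\cdot\nabla u)\cdot\nabla v\rangle .$$
The field in the last term is divergence free. For every divergence free $b'$ we have $\|b'\cdot\nabla v\|_{a-1}\le C\|b'\|_{C^1}\|v\|_a$. The derivative is therefore bounded in terms of the norms in the statement. In general, we mollify $u$, the sources and the initial values, and pass to the limit in Duhamel's formula. ∎

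The next lemma describes the action of the flow on high frequencies. It is essential that the measure does not depend on the flow.

**Lemma 3.2.** *Let $0<a<1$, $\|r_j\|_{-a}=1$ and $r_j\rightharpoonup0$ in $H^{-a}$. There are a subsequence and a probability measure $\mathfrak m$ on $\mathbb T^2\times(\mathbb R/2\pi\mathbb Z)$ such that, whenever flow maps as above satisfy $\phi_j\to\phi$ in $C^1$,*
$$\lim_j\|S_{\phi_j}r_j\|_{-a}^2=\int|D\phi(x)\omega_\theta|^{-2a}\,d\mathfrak m .$$

**Proof.** Put $|D|=(-\Delta)^{1/2}$ and $f_j=|D|^{-a}r_j$. By [12], along a subsequence there is a probability measure on the unit cotangent bundle with the following property: for each classical pseudodifferential operator $A$ of order zero, $\langle Af_j,f_j\rangle$ converges to the integral of its principal symbol.

Let $\psi$ be a smooth area preserving diffeomorphism. Then $\|S_\psi r_j\|_{-a}^2=\langle Af_j,f_j\rangle$ with
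$$A=|D|^aS_\psi^{-1}|D|^{-2a}S_\psi|D|^a .$$
By the change of variables theorem [16, Section 18.1], $A$ has order zero and principal symbol $|D\psi(x)^{-\top}\xi|^{-2a}$ for $|\xi|=1$. Since $\det D\psi=1$, we have $|D\psi^{-\top}\xi|=|D\psi\,\xi^\perp|$. Writing $\xi^\perp=\omega_\theta$, we obtain the claim for $\phi_j=\phi=\psi$.

In general, by (3.3), the ratio $\|S_{\phi_j}r_j\|_{-a}/\|S_\psi r_j\|_{-a}$ and its inverse are at most $\|D\phi_j(D\psi)^{-1}\|_\infty^a$. We let $j\to\infty$, and then let $\psi\to\phi$ in $C^1$ along the flows of mollified fields. ∎

## 4. Well-posedness of the state equation

In this section and the next, $W$ is any continuous path starting at zero. Put $z_t=\int_0^te^{-\gamma(t-\tau)}Q\,dW_\tau$, defined by integration by parts. It takes values in a finite dimensional space of trigonometric polynomials. The function $v=q-z$ solves
$$\partial_tv+u\cdot\nabla v+\gamma v=f:=\gamma Rq-u\cdot\nabla z .$$
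Consequently
$$\frac d{dt}\|v\|\le-\gamma_0\|v\|+C\|z\|(1+\|q\|),\tag{4.1}$$
$$q_t=e^{-\gamma t}S_{0,t}q_0+z_t+\int_0^te^{-\gamma(t-\tau)}S_{\tau,t}f_\tau\,d\tau,\qquad\|f\|_1\le C\|q\|(1+\|z\|).\tag{4.2}$$

We recall the standard theory (cf. [8, 19]). Estimate (4.1) bounds $\|q\|$, and hence $\|\nabla u\|_\infty$, on finite intervals. It yields a global solution $q\in C([0,\infty);H^0)$ for every $q_0\in H^0$. By (4.2), regularity $H^a$ with $0\le a\le1$ is preserved. Smoothness is preserved too, since the higher energy inequalities are linear in the highest norm.

The difference $r=q-q'$ of two solutions satisfies
$$\partial_tr+u\cdot\nabla r+\gamma(r-Rr)=-Kr\cdot\nabla q'.$$
Thus (3.2) and (3.3) give
$$\|q_t-q_t'\|_{-1}\le\exp\Big(C\int_0^t(1+\|q\|+\|q'\|)\Big)\|q_0-q_0'\|_{-1},\tag{4.3}$$
and solutions are unique. If the data converge in $H^0$, then (4.3) and interpolation give convergence of the velocities in $C([0,T];C^1)$. Formula (4.2) then gives convergence of the solutions in $H^0$. Hence $P_t$ is a Feller Markov semigroup on $H^0$.

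**Lemma 4.1.** *Given $0\le a\le1$ and $M,\varepsilon>0$, there are $t_0,\varepsilon'>0$ such that $\|q_t\|_a\le\varepsilon$ whenever $\|q_0\|_a\le M$, $t\ge t_0$ and $\sup_{[0,t]}\|z\|\le\varepsilon'$.*

**Proof.** For small $\varepsilon'$, (4.1) gives $\|q_\tau\|\le Me^{-\gamma_0\tau/2}+C\varepsilon'$. It follows that $L_{\tau,t}\le C_Me^{\gamma(t-\tau)/4}$. Since $\gamma_0\le\gamma$, (4.2) yields $\|q_t\|_a\le C_M(e^{-\gamma_0t/2}+\varepsilon')$. ∎

## 5. Linearized state equation

Let $0<s<1/4$ and $q_0\in H^{2s}$. The value of $s$ will be fixed in Section 7. Put $x_t=\phi_{0,t}(x)$, and let $\theta_t\in\mathbb R$ be the continuous argument of $D\phi_{0,t}(x)\omega_\theta$ with $\theta_0=\theta$. The pair $\mathbf x_t=(x_t,\theta_t)$ solves
$$\dot{\mathbf x}=Z[q](\mathbf x),\qquad Z[q](x,\theta)=\big(Kq(x),\ \omega_\theta^\perp\cdot(\omega_\theta\cdot\nabla)Kq(x)\big).$$
The derivative in $\theta$ of the argument of $A\omega_\theta$ is $\det A/|A\omega_\theta|^2$. Therefore
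$$\frac{\partial\theta_t}{\partial\theta}=|D\phi_{0,t}(x)\omega_\theta|^{-2}.\tag{5.1}$$

We call $y=(q,x,\theta)$ the extended state, and say that it is smooth if $q$ is. Its variations $\rho=(r,\zeta)$, with $\zeta=(\xi,\vartheta)$, are taken in $X=H^{s-1}\times\mathbb R^2\times\mathbb R$. We set
$$\|\rho\|_X=\|r\|_{s-1}+|\xi|+|\vartheta|,\qquad|\rho|_*=\|r\|_{-1}+|\xi| .$$
The norm $\|r\|_{-1}$ corresponds to the $H^2$ norm of the velocity used in [7]. The additional $s$ derivatives allow us to evaluate $\nabla Kr$ at the particle.

The linearized system with control $h\in L^2(0,T;\mathbb R^{\mathcal Z})$ is
$$
\begin{cases}
\partial_tr+u\cdot\nabla r=-\gamma(r-Rr)-Kr\cdot\nabla q+Qh,\\
\dot\zeta=DZ[q](\mathbf x)\zeta+Z[r](\mathbf x).
\end{cases}\tag{5.2}
$$
Write the right hand side as $\mathcal M(y_t)\rho+(Qh,0)$. By (3.1), (3.2) and the embedding of $H^{1+s}$ in a Hölder space, $\mathcal M(y)$ is a bounded operator on $X$. It is norm continuous in $y\in H^s\times\mathbb T^2\times\mathbb R$.

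Thus (5.2) has a unique solution in $C([0,T];X)$. Let $\mathcal J_{\tau,t}$ be its evolution operator for $h=0$, and put
$$\mathcal J_t=\mathcal J_{0,t},\qquad\mathcal Ah=\int_0^T\mathcal J_{\tau,T}(Qh_\tau,0)\,d\tau .$$
We also use the notation
$$N(q)=1+\|q\|_{2s},\qquad I_t=\int_0^tN(q_\tau)\,d\tau,\qquad G_{\tau,t}=\exp\Big(C_0\int_\tau^t(1+\|q\|)\Big).$$

**Proposition 5.1.** *There is $C_0=C_0(\alpha,\nu)$, independent of $s$, such that $L_{\tau,t}^2\le G_{\tau,t}$ and*
$$|\mathcal J_t\rho|_*\le G_{0,t}|\rho|_*,\tag{5.3}$$
$$\|\mathcal J_t\rho-(e^{-\gamma t}S_{0,t}r,0)\|_X\le CG_{0,t}\big(|\vartheta|+\|r\|_{s/2-1}+(1+I_t)|\rho|_*\big).\tag{5.4}$$
*Moreover $\|\mathcal J_{\tau,t}\|_{\mathcal L(X)}\le CG_{0,t}(1+I_t)$.*

**Proof.** Write $\rho_t=\mathcal J_t\rho$. Duhamel's formula and (3.2) with $a=0$ give
$$|\rho_t|_*\le L_{0,t}|\rho|_*+C\int_0^tL_{\tau,t}(1+\|q_\tau\|)|\rho_\tau|_*\,d\tau,$$
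with $C$ independent of $s$. Let $\Gamma_t=\exp(c_0\int_0^t(1+\|q\|))$. For $c_0=c_0(\alpha,\nu)$ large, Gronwall's lemma gives $|\rho_t|_*\le\Gamma_t|\rho|_*$. We also require $c_0\ge1$ and $2\|\nabla u\|_\infty\le c_0\|q\|$.

Using (3.2) with $a=s$, we get
$$\|r_t-e^{-\gamma t}S_{0,t}r\|_{s-1}\le C\int_0^tL_{\tau,t}N(q_\tau)\|r_\tau\|_{-1}\,d\tau\le C\Gamma_t^2I_t|\rho|_* .$$
In particular $\|r_t\|_{s/2-1}\le\Gamma_t\|r\|_{s/2-1}+C\Gamma_t^2I_t|\rho|_*$. Finally, by (3.1),
$$|\dot\vartheta_t|\le2\|\nabla u\|_\infty|\vartheta_t|+CN(q_t)|\xi_t|+C\|r_t\|_{s/2-1}.$$
Integrating, we find
$$|\vartheta_t|\le C\Gamma_t^4\big(|\vartheta|+\|r\|_{s/2-1}+I_t|\rho|_*\big).$$
We take $C_0=4c_0$. The last assertion follows by starting at time $\tau$. ∎

**Proposition 5.2.** *(i) Suppose that $y^j\to y$ in $H^s\times\mathbb T^2\times\mathbb R$, with first components bounded in $H^{2s}$. Then $\phi^j_{0,T}\to\phi_{0,T}$ in $C^1$. For all $\rho$ and $h$, we have $\mathcal J_T^j\rho\to\mathcal J_T\rho$ and $\mathcal A^jh\to\mathcal Ah$ in $X$.*

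*(ii) Let $y$ and $\rho$ be smooth. The extended solution with data $y+\varepsilon\rho$ and path $W+\varepsilon\int_0^\cdot h$ is continuously differentiable in $\varepsilon$. Its derivative at zero solves (5.2).*

**Proof.** (i) By (4.2), (4.3) and interpolation, $q^j\to q$ in $C([0,T];H^s)$. Hence $u^j\to u$ in $C([0,T];C^2)$. The flows therefore converge, the transport operators converge strongly, and $\mathcal M(y_t^j)\to\mathcal M(y_t)$ in norm, all uniformly in time. Duhamel's formula and Gronwall's lemma give the claim.

(ii) The difference of two solutions solves a linear transport system whose coefficients are bounded in every Sobolev space. It is thus $O(\varepsilon)$ in every Sobolev norm. After subtracting $\varepsilon$ times the solution of (5.2), the remainder solves the linearized system with a source $O(\varepsilon^2)$. The same holds at every value of $\varepsilon$, and (i) gives continuity of the derivative. ∎

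## 6. Backward adjoint equation

### 6.1 Duality property

Given $(p_T,\chi_T)\in X^*=H^{1-s}\times\mathbb R^3$, put $(p_t,\chi_t)=\mathcal J_{t,T}^*(p_T,\chi_T)$. Extend $S_{\tau,t}$ by the identity on $\mathbb R^3$. Then
$$\mathcal J_{t,T}=S_{t,T}+\int_t^T\mathcal J_{\tau,T}\mathcal M(y_\tau)S_{t,\tau}\,d\tau .$$
Transposing and using $S^*=S^{-1}$, we obtain the adjoint system
$$(\partial_tp+u\cdot\nabla p,\ \dot\chi)=-\mathcal M(y_t)^*(p,\chi)\in C([0,T];X^*).\tag{6.1}$$
Put $\mathcal B(q,f)=Kq\cdot\nabla f+Kf\cdot\nabla q$. For smooth $f$, (6.1) gives
$$\frac d{dt}\langle p,f\rangle=\langle p,\gamma(f-Rf)+\mathcal B(q,f)\rangle-\chi\cdot Z[f](\mathbf x_t).\tag{6.2}$$
By the definition of $\mathcal A$, we have the duality relation
$$\langle(p_T,\chi_T),\mathcal Ah\rangle=\int_0^T\langle p_t,Qh_t\rangle\,dt.\tag{6.3}$$

### 6.2 Approximate controllability

From now on $W$ is a Brownian motion.

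**Proposition 6.1.** *For every initial state with $q_0\in H^{2s}$, the range of $\mathcal A$ is almost surely dense in $X$.*

**Proof.** *1st step: a property of the path.* By scaling and Blumenthal's zero-one law, the following holds almost surely. For every rational $t\in(0,T)$, each coordinate vector of $\mathbb R^{\mathcal Z}$ is a cluster point of $(W_{t+\tau}-W_t)/\sqrt\tau$ as $\tau\downarrow0$. Fix such a path.

Suppose that Lipschitz functions $a_0,a_j$, which may depend on the whole path, satisfy $a_0+\sum_ja_jW^j\equiv0$. Then
$$\sum_ja_j(t)(W^j_{t+\tau}-W_t^j)=O(\tau).$$
Hence each $a_j$ vanishes at rational times, and so everywhere.

*2nd step: the fluid component.* Let $(p_T,\chi_T)$ annihilate the range of $\mathcal A$. Put $E_k=e^{ik\cdot x}$ and extend all expressions by complex linearity. By (6.3), $\langle p,E_k\rangle\equiv0$ for $k\in\mathcal Z$.

Let $k$ be any index with $\langle p,E_k\rangle\equiv0$, and write $q=\tilde v+QW$. Equation (6.2) becomes
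$$0=\langle p,\mathcal B(\tilde v,E_k)\rangle-\chi\cdot Z[E_k](\mathbf x_t)+\sum_{j\in\mathcal Z}b_jW_t^j\langle p,\mathcal B(e_j,E_k)\rangle.\tag{6.4}$$
We check that the coefficients are Lipschitz in time. We have
$$\partial_t\tilde v+u\cdot\nabla\tilde v=-\gamma(q-Rq)-u\cdot\nabla QW\in C([0,T];H^s).$$
Thus $p$ and $\tilde v$ are bounded in $H^0$ and Lipschitz in $H^{-1}$, while $\chi$ and $\mathbf x$ are $C^1$. Since $K$ gains three derivatives, this settles every term except $\langle p,KE_k\cdot\nabla\tilde v\rangle$. That term is Lipschitz by (6.1) and Lemma 3.1.

The first step, applied to (6.4), gives $\langle p,\mathcal B(E_j,E_k)\rangle\equiv0$ for $j\in\mathcal Z$. Now
$$\mathcal B(E_j,E_k)=(j^\perp\cdot k)\Big(\frac1{|j|^2(1+\alpha|j|^2)}-\frac1{|k|^2(1+\alpha|k|^2)}\Big)E_{j+k}.$$
The set of such indices $k$ is therefore stable under the moves (2.1). Hence $p\equiv0$.

*3rd step: the line element.* Equation (6.2) now gives $\chi_T\cdot Z[f](\mathbf x_T)=0$ for all smooth $f$. The first and second derivatives of the stream function of $Kf$ at $x_T$ can be prescribed freely. The vectors $Z[f](\mathbf x_T)$ thus span $\mathbb R^3$, and $\chi_T=0$. ∎

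## 7. Stabilization of the linearized equation

### 7.1 Exponential integrability

Put $\mathfrak b=\sum_kb_k^2\|e_k\|^2$ and $\eta_0=\gamma_0/(2\mathfrak b)$.

**Lemma 7.1.** *For $0<\eta\le\eta_0$,*
$$\mathbb Ee^{\eta\|q_t\|^2}\le2\exp\big(\eta e^{-\gamma_0t}\|q_0\|^2\big),\qquad\mathbb E\exp\Big(\eta\gamma_0\int_0^t\|q\|^2\Big)\le e^{\eta\|q_0\|^2+\eta\mathfrak bt}.\tag{7.1}$$

**Proof.** By Fatou's lemma we may take $q_0$ smooth. Itô's formula gives
$$d\|q\|^2\le(\mathfrak b-2\gamma_0\|q\|^2)\,dt+dM,\qquad d\langle M\rangle\le4\mathfrak b\|q\|^2dt .$$
For a deterministic $C^1$ function $0<a\le\eta_0$, it follows that
$$d(a\|q\|^2)+(\gamma_0a-\dot a)\|q\|^2dt\le a\mathfrak b\,dt+a\,dM-\tfrac12a^2d\langle M\rangle .$$
The stochastic exponential of $\int a\,dM$ has mean at most one. We take $a(\tau)=\eta e^{-\gamma_0(t-\tau)}$ for the first bound and $a=\eta$ for the second. ∎

Let $U(q)=\exp(\eta_0\|q\|^2/4)$. By (7.1) and Young's inequality, all moments of $G_{0,t}$ are finite, uniformly for bounded $q_0$. Using also the Markov property, we find $C_1>0$, independent of $s$, with
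$$\mathbb E_4G_{\tau,t}\le2e^{C_1(t-\tau)}U(q_0)^{1/8}.\tag{7.2}$$
We now fix
$$m=4+\frac{2C_1}\gamma,\qquad s=\frac1{8m},\qquad T_0=\frac{\log8}{\gamma_0},\qquad\mathcal V=UN^m .$$

**Lemma 7.2.** *For $t\ge0$,*
$$\mathbb E_{8m}\|q_t-e^{-\gamma t}S_{0,t}q_0\|_{2s}\le CU(q_0)^s,\tag{7.3}$$
$$\mathbb E_{8m}N(q_t)\le CU(q_0)^s\big(1+e^{-\gamma t/2}N(q_0)\big).\tag{7.4}$$
*For $t\ge T_0$,*
$$\mathbb E_2\mathcal V(q_t)\le CU(q_0)^{1/4}\big(1+e^{-\gamma t/2}N(q_0)\big)^m.\tag{7.5}$$

**Proof.** Since $32ms=4$ and $2sC_1\le\gamma/2$, (7.2) gives
$$\mathbb E_{16m}L_{\tau,t}^{2s}\le Ce^{\gamma(t-\tau)/2}U(q_0)^{s/4}.$$
Taking $\eta=\eta_0/(1+\|q_0\|^2)$ in (7.1), we get $\mathbb E_p\|q_t\|\le C_p(1+\|q_0\|)$. The Gaussian process $z$ has bounded moments. Hence the source in (4.2) satisfies
$$\mathbb E_{16m}\|f_\tau\|_1\le C(1+\|q_0\|)\le CU(q_0)^{s/2}.$$
Estimates (7.3) and (7.4) follow from (4.2), (3.3) and the inequalities of Minkowski and Hölder. For $t\ge T_0$, (7.1) gives $\mathbb E_4U(q_t)\le2U(q_0)^{1/8}$. Together with (7.4), this proves (7.5). ∎

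In particular, $\|\mathcal J_{\tau,t}\|$ and $\|\mathcal A\|$ have finite fourth moments, uniformly for $q_0$ bounded in $H^{2s}$.

### 7.2 Construction of the control

We call a control *elementary* if it is a finite sum $h=\sum_i\Phi_ih_i$ of the following kind. Each $h_i\in L^2(0,T;\mathbb R^{\mathcal Z})$ is deterministic, and each $\Phi_i$ is a $C_b^1$ function of finitely many values of $W|_{[0,T]}$. Its Skorokhod integral is
$$\delta(h)=\sum_i\Big(\Phi_i\int_0^Th_i\cdot dW-\partial_{h_i}\Phi_i\Big),$$
where $\partial_{h_i}$ is the derivative along the shift $\int_0^\cdot h_i$. It is square integrable and has mean zero.

**Lemma 7.3.** *Let $q_0\in H^{2s}$. The variables $\mathcal Ah$ with $h$ elementary are dense in $L^2(\Omega,\mathcal F_T;X)$, where $\mathcal F_T$ is generated by $W|_{[0,T]}$.*

**Proof.** Suppose that $\Xi\in L^2(\Omega,\mathcal F_T;X^*)$ annihilates them. Varying the factors $\Phi_i$, we get $\langle\Xi,\mathcal Ah\rangle=0$ almost surely for each deterministic $h$. This holds simultaneously for a countable dense set of such $h$. Proposition 6.1 gives $\Xi=0$. ∎

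Define
$$\mathcal K_T=\{q:N(q)\le e^{\gamma T/2}\},\qquad\Psi(q,\rho)=\mathcal V(q)\big(\|\rho\|_X+N(q)|\rho|_*\big),$$
$$F_T(q)=\sup_{x,\theta}\mathbb E|D\phi_{0,T}(x)\omega_\theta|^{-2},\qquad\Theta(T)=\max\Big\{1,\ \sup_{q\text{ smooth}}\frac{F_T(q)}{\mathcal V(q)}\Big\}.$$
In $F_T(q)$, the flow is that of the solution starting at $q$. The set $\mathcal K_T$ is compact in $H^s$, and $\Theta(T)\le2e^{C_1T}$ by (7.2).

**Lemma 7.4.** *For each $T$ there is $n_0$ such that, if $q_0\in\mathcal K_T$ and $\Pi_{n_0}r=0$,*
$$\mathbb E\|S_{0,T}r\|_{s-1}^2\le(F_T(q_0)+2)\|r\|_{s-1}^2 .$$

**Proof.** Otherwise there are counterexamples $(q^j,r_j)$ with $\|r_j\|_{s-1}=1$ and $\Pi_jr_j=0$. We pass to a subsequence for which $q^j\to q\in\mathcal K_T$ and Lemma 3.2 applies with $a=1-s$. The measure $\mathfrak m$ is deterministic.

For every path the flows converge in $C^1$, by Proposition 5.2. Estimate (7.2) gives uniform integrability. Hence
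$$\lim_j\mathbb E\|S_{0,T}^jr_j\|_{s-1}^2=\int\mathbb E|D\phi_{0,T}(x)\omega_\theta|^{-2(1-s)}\,d\mathfrak m\le1+F_T(q).$$
By Fatou's lemma, $F_T(q)\le\liminf F_T(q^j)$. This is a contradiction. ∎

**Proposition 7.5.** *There is $C_2$, independent of $T\ge T_0$, with the following property. Put*
$$\lambda(T)=C_2e^{-\gamma T}\Theta(T)^{1/2}.$$
*For every smooth initial state $y=(q,x,\theta)$ and every $\rho\in X$, there is an elementary control $h$ such that*
$$\mathbb E\Psi(q_T,\mathcal J_T\rho-\mathcal Ah)\le\lambda(T)\Psi(q,\rho),\qquad\mathbb E_2\delta(h)\le C_T\|\rho\|_X .$$
*If $q\notin\mathcal K_T$, then $h=0$.*

**Proof.** *1st step: large states.* Let $q\notin\mathcal K_T$. Proposition 5.1 gives
$$\Psi(q_T,\mathcal J_T\rho)\le C\mathcal V(q_T)G_{0,T}\big(\|\rho\|_X+(I_T+N(q_T))|\rho|_*\big).$$
We apply Hölder's inequality with exponents $2,4,4$, together with (7.5), (7.2) and (7.4). Since $N(q)\ge e^{\gamma T/2}$, we obtain
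$$\mathbb E\Psi(q_T,\mathcal J_T\rho)\le C(1+T)e^{(C_1-m\gamma/2)T}\Psi(q,\rho)\le Ce^{-\gamma T}\Psi(q,\rho).$$

*2nd step: high frequencies.* Let $q\in\mathcal K_T$ and $\varepsilon>0$. Put $r^{\rm hi}=r-\Pi_nr$, so that
$$\|r^{\rm hi}\|_{-1}\le\|r^{\rm hi}\|_{s/2-1}\le n^{-s/2}\|\rho\|_X .$$
By (5.4) and (3.3), we can fix $n\ge n_0$, depending only on $T$ and $\varepsilon$, such that
$$\mathbb E_2\|\mathcal J_T(r^{\rm hi},0)-(e^{-\gamma T}S_{0,T}r^{\rm hi},0)\|_X+\mathbb E_2\|S_{0,T}r^{\rm hi}\|_{-1}\le\varepsilon\|\rho\|_X.\tag{7.6}$$

*3rd step: the remaining directions.* The vector $\rho^{\rm lo}=(\Pi_nr,\zeta)$ belongs to a fixed finite dimensional space. Choose a basis $(\rho_i)$ of this space.

For each $y\in\mathcal K_T\times\mathbb T^2\times[0,2\pi]$, Lemma 7.3 provides elementary controls $h^i$ making $\mathbb E_2\|\mathcal J_T\rho_i-\mathcal Ah^i\|_X$ as small as desired. For fixed $h^i$, these errors are continuous in $y$, by Proposition 5.2 and the fourth moment bounds. By compactness and periodicity in $\theta$, finitely many families $(h^i)$ suffice for all $y$. Taking linear combinations, we obtain $h$ with
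$$\mathbb E_2\|\mathcal J_T\rho^{\rm lo}-\mathcal Ah\|_X\le\varepsilon\|\rho\|_X,\qquad\mathbb E_2\delta(h)\le C_{T,\varepsilon}\|\rho\|_X.\tag{7.7}$$

*4th step: conclusion.* Let $\rho'=\mathcal J_T\rho-\mathcal Ah$. Lemma 7.4, (7.6) and (7.7) give
$$\mathbb E_2\|\rho'\|_X\le\big(e^{-\gamma T}(3\Theta(T)\mathcal V(q))^{1/2}+2\varepsilon\big)\|\rho\|_X,\qquad\mathbb E_2|\rho'|_*\le2\varepsilon\|\rho\|_X .$$
On $\mathcal K_T$, (7.5) gives $\mathbb E_2\mathcal V(q_T)\le C\mathcal V(q)^{1/2}$ with $C$ independent of $T$. Also $\mathbb E_2[\mathcal V(q_T)N(q_T)]\le C_T$, by (7.1) and (7.4). The Cauchy–Schwarz inequality yields
$$\mathbb E\Psi(q_T,\rho')\le\big(Ce^{-\gamma T}\Theta(T)^{1/2}+C_T\varepsilon\big)\mathcal V(q)\|\rho\|_X .$$
It remains to choose $\varepsilon$ with $C_T\varepsilon\le e^{-\gamma T}$. ∎

### 7.3 Contraction property

A *test function* is a $C^1$ function, with bounded gradient, of $\theta\in\mathbb R$ and finitely many Fourier coefficients of $q$. For a test function $\varphi$ and smooth $y$, put
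$$\varphi_n(y)=\mathbb E\varphi(y_{nT}),\qquad D\varphi_n(y)\rho=\mathbb E[D\varphi(y_{nT})\mathcal J_{nT}\rho],$$
$$[\varphi_n]=\sup_{y\text{ smooth},\ \rho\ne0}\frac{|D\varphi_n(y)\rho|}{\Psi(q,\rho)} .$$
By Proposition 5.2 and Fubini's theorem, the increment of $\varphi_n$ along a segment of smooth states is the integral of $D\varphi_n$.

**Lemma 7.6.** *For smooth $y$, $\rho\in X$ and elementary $h$,*
$$D\varphi_{n+1}(y)\rho=\mathbb E[D\varphi_n(y_T)(\mathcal J_T\rho-\mathcal Ah)]+\mathbb E[\varphi(y_{(n+1)T})\delta(h)].\tag{7.8}$$

**Proof.** For $h=0$ this is the Markov property. By linearity it remains to show that the terms containing $h=\Phi h_1$ cancel.

Put $t=(n+1)T$ and $Y=\Phi\,\varphi(y_t)$. By Proposition 5.2,
$$\partial_{h_1}Y=(\partial_{h_1}\Phi)\varphi(y_t)+D\varphi(y_t)\mathcal J_{T,t}\mathcal Ah .$$
Both $Y$ and $\partial_{h_1}Y$ are square integrable. Let $\mathcal E_\varepsilon$ be the Cameron–Martin density of the shift $\varepsilon\int_0^\cdot h_1$. Then
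$$\mathbb E[Y(\mathcal E_\varepsilon-1)]=\int_0^\varepsilon\mathbb E[\mathcal E_{\varepsilon'}\partial_{h_1}Y]\,d\varepsilon' .$$
Dividing by $\varepsilon$ and letting $\varepsilon\to0$, we obtain
$$\mathbb E[\varphi(y_t)\delta(h)]=\mathbb E[D\varphi(y_t)\mathcal J_{T,t}\mathcal Ah].$$
Conditioning on $\mathcal F_T$ shows that the right hand side equals $\mathbb E[D\varphi_n(y_T)\mathcal Ah]$. ∎

We now apply this formula to the angle itself.

**Proposition 7.7.** *We have $\liminf_{T\to\infty}\lambda(T)=0$.*

**Proof.** Fix $T\ge T_0$ and take $\varphi(y)=\theta$, so that $[\varphi_0]\le1$. Since $|\dot\theta_t|\le C\|q_t\|$, we have
$$\mathbb E_2|\theta_{(n+1)T}-\theta|\le C_T(n+1)\qquad\text{for }q\in\mathcal K_T.$$
We use (7.8) with the control of Proposition 7.5. Recalling that $\mathbb E\delta(h)=0$, we get
$$[\varphi_{n+1}]\le\lambda(T)[\varphi_n]+C_T(n+1).$$
For $\rho=(0,0,1)$ we have $\Psi(q,\rho)=\mathcal V(q)$. By (5.1),
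$$D\varphi_n(y)\rho=\mathbb E|D\phi_{0,nT}(x)\omega_\theta|^{-2}.$$
Therefore, for $n\ge1$,
$$\Theta(nT)\le\max\{1,[\varphi_n]\}\le C_Tn^2\max\{1,\lambda(T)\}^n.\tag{7.9}$$

Let $\Lambda=\liminf_{T\to\infty}T^{-1}\log\Theta(T)$, so that $0\le\Lambda\le C_1$. Letting $n\to\infty$ in (7.9), we find for every $T\ge T_0$
$$\Lambda\le\Big(\frac{\log C_2}T-\gamma+\frac{\log\Theta(T)}{2T}\Big)^+ .$$
Along a sequence $T_j\to\infty$ realizing the lower limit, this gives
$$\Lambda\le(\Lambda/2-\gamma)^+ .$$
Hence $\Lambda=0$ and $T_j^{-1}\log\lambda(T_j)\to-\gamma$. ∎

## 8. Uniqueness of the invariant measure and exponential mixing

We can now prove the main result. Recall that $q\in H^0$ means $u\in H^3$.

**Theorem 8.1.** *Let $\nu,\alpha>0$ and assume (H). Then (2.2) has a unique invariant probability measure $\mu$ on $H^0$. There are $C,c>0$ such that*
$$\Big|\mathbb E\varphi(q_t)-\int\varphi\,d\mu\Big|\le C(1+\|q_0\|)\,e^{-ct}\,\big(\sup|\varphi|+\operatorname{Lip}\varphi\big)\tag{8.1}$$
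*for all $q_0\in H^0$, $t\ge0$ and bounded Lipschitz $\varphi:H^0\to\mathbb R$.*

**Proof.** By (7.5), for $t\ge T_0$ we have
$$\mathbb E\mathcal V(q_t)\le Ce^{-\gamma t}\mathcal V(q_0)+C\mathcal V(q_0)^{1/2}.$$
Using Proposition 7.7, we can therefore fix $T$ and $C_3\ge1$ such that
$$\lambda(T)\le\tfrac12,\qquad\mathbb E\mathcal V(q_t)\le\tfrac14\mathcal V(q_0)+C_3\quad\text{for }t\ge T.\tag{8.2}$$
In the first three steps, $\varphi$ is a bounded test function of $q$ alone. We write $\ell(\varphi)$ for the sum of $\sup|\varphi|$ and its Lipschitz constant in $H^{s-1}$. The first two steps follow the Harris type scheme of [15].

*1st step: gradient estimate.* For $0<\beta\le1$, put
$$o_k=\sup_{q,q'\text{ smooth}}\frac{|\varphi_k(q)-\varphi_k(q')|}{1+\beta\mathcal V(q)+\beta\mathcal V(q')} .$$
Let $q\in\mathcal K_T$, $j\ge1$, and let $h$ be given by Proposition 7.5. The Markov property and (7.5) give
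$$|\mathbb E[\varphi(q_{(k+j)T})\delta(h)]|=|\mathbb E[(\varphi_k(q_{jT})-\varphi_k(0))\delta(h)]|\le Co_k\|\rho\|_X .$$
By (7.8), $[\varphi_{k+j}]\le\frac12[\varphi_{k+j-1}]+Co_k$. Iterating, we obtain
$$[\varphi_{k+n}]\le\tfrac12[\varphi_k]+C_4o_k,\qquad n\ge1,\tag{8.3}$$
with $C_4$ independent of $k,n,\beta$ and $\varphi$.

*2nd step: decay.* Choose $\varepsilon>0$ so small that, by integration along a segment,
$$|\varphi_k(q)-\varphi_k(q')|\le\frac{[\varphi_k]}{32C_4}$$
for all smooth $q,q'$ in the ball $\|\cdot\|_{2s}\le\varepsilon$.

By Lemma 4.1 there are $n\ge1$ and $\varepsilon'>0$ such that, on the event $\{\sup_{[0,nT]}\|z\|\le\varepsilon'\}$, every solution with $\mathcal V(q_0)\le8C_3$ lies in this ball at time $nT$. The event has probability $a>0$. We set $\beta=a/(8C_3)$.

Run two solutions from $q$ and $q'$ with the same noise, and put $\Sigma=\mathcal V(q)+\mathcal V(q')$. If $\Sigma\le8C_3$, then (8.2) gives
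$$|\varphi_{k+n}(q)-\varphi_{k+n}(q')|\le\Big(1-\frac{3a}4+\frac{\beta\Sigma}4\Big)o_k+\frac a{32C_4}[\varphi_k].$$
If $\Sigma>8C_3$, then $\beta\Sigma>a$, and the same difference is at most
$$(1+\beta\Sigma/2)\,o_k\le(1-a/4)(1+\beta\Sigma)\,o_k .$$
Together, the two cases yield
$$o_{k+n}\le(1-a/4)\,o_k+\frac a{32C_4}[\varphi_k].$$
Combining this with (8.3), we find
$$o_{k+n}+\frac a{8C_4}[\varphi_{k+n}]\le\Big(1-\frac a8\Big)\Big(o_k+\frac a{8C_4}[\varphi_k]\Big).$$
Consequently $[\varphi_{kn}]\le Ce^{-ck}\ell(\varphi)$.

*3rd step: data in $H^0$.* For $q\in H^0$, put $q^j=\Pi_{2^j}q$, so that $q^{-1}=0$. On the segment from $q^{j-1}$ to $q^j$ we have $U\le U(q)$ and $N\le2^{2sj}(1+\|q\|)$. Also
$$\|q^j-q^{j-1}\|_{s-1}\le C2^{(s-1)j}\|q\| .$$
Since $2s(m+1)+s-1=3s-\frac34<0$, the integrals of $\Psi$ along these segments have sum at most $CU(q)^2$. By the Feller property,
$$|P_t\varphi(q)-P_t\varphi(0)|\le Ce^{-ct}U(q)^2\ell(\varphi)\tag{8.4}$$
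for $t\in nT\mathbb N$. The Markov property and (7.1) extend (8.4) to all $t\ge0$.

*4th step: Lipschitz functions.* Now let $\sup|\varphi|+\operatorname{Lip}\varphi\le1$ on $H^0$. For $M\ge1$ we have $\ell(\varphi\circ\Pi_M)\le M$. By mollification in finitely many variables, (8.4) applies to $\varphi\circ\Pi_M$. Moreover, (7.3) gives
$$\mathbb E\|q_t-\Pi_Mq_t\|\le e^{-\gamma t}\|q_0\|+CM^{-2s}U(q_0)^s .$$
Choosing $M=e^{ct/2}$ and then decreasing $c$, we obtain
$$|P_t\varphi(q)-P_t\varphi(0)|\le Ce^{-ct}U(q)^2.\tag{8.5}$$

*5th step: the invariant measure.* By (8.5) and (7.1), $|P_{t+\tau}\varphi(0)-P_t\varphi(0)|\le Ce^{-ct}$ uniformly in $\tau\ge0$. The laws of the solution starting at zero are thus Cauchy in the bounded Lipschitz metric, which is complete. Their limit $\mu$ is invariant by the Feller property, and
$$\Big|P_t\varphi(q)-\int\varphi\,d\mu\Big|\le Ce^{-ct}U(q)^2.\tag{8.6}$$
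If $\mu'$ is any invariant probability measure, dominated convergence gives
$$\int\varphi\,d\mu'=\int P_t\varphi\,d\mu'\to\int\varphi\,d\mu .$$
Hence $\mu'=\mu$.

Finally, suppose that $\|q_0\|\le e^{\gamma_0t/4}$. Then $\mathbb EU(q_{t/2})^2\le C$ by (7.1), and (8.6) applied on $[t/2,t]$ bounds the left hand side of (8.1) by $Ce^{-ct/2}$. In the opposite case, that side is at most $2\le2\|q_0\|e^{-\gamma_0t/4}$. This proves (8.1). ∎

**Remark 8.2.** We comment on the scope of the result.

a) The proof is unchanged if $\gamma(q-Rq)$ in (2.2) is replaced by $\gamma q$, with $\gamma_0=\gamma$. The theorem therefore also holds for the Euler-$\alpha$ equations with an arbitrarily weak linear friction on $q$.

b) The constants come from compactness arguments. We make no claim about their dependence on $\nu$ or $\alpha$.

c) The three derivatives gained by $K$ are needed to bound $Z[r]$ on $X$, so the argument does not cover the Euler velocity law. Domains with walls are not covered either, because a particle on a wall cannot be moved in every direction.
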